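\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\hZ}{\widehat Z}
\newcommand{\hN}{\widehat\nabla}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Refined mock Alexander polynomials and their duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the mock Alexander polynomial of a starred link or linkoid by the homology classes of its states, and show that the refinement is a strictly stronger invariant. We prove a duality theorem for the refined state sum, with weights that may vary from crossing to crossing. It contains the two-variable conjecture of G\"ug\"umc\"u and Kauffman on knotoids and a symmetry conjecture of Boninger on alternating links. For diagrams with $m$ long components in genus $g$, the duality holds if $g+m\le1$ and fails for every other pair $(g,m)$. We also show that mock Alexander polynomials are computable in polynomial time in each fixed genus and are $\#P$-hard in general.
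\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

Alexander \cite{Alex} obtained his polynomial from a matrix with a row for each crossing of a link diagram and a column for each region, after striking out two adjacent regions. Kauffman \cite{FKT} read the terms of the determinant as \emph{states}: each crossing puts a marker in one of its four corners, and each remaining region receives one marker. A marker between the two outgoing strands is a \emph{white hole}, and one between the two incoming strands is a \emph{black hole}. Kauffman's Duality Conjecture says that there are as many states with $p$ white and $q$ black holes as with $q$ white and $p$ black holes. It was proved by Gilmer and Litherland \cite{GL}.

G\"ug\"umc\"u and Kauffman \cite{MAP} observed that states make sense whenever crossings and regions are equal in number. This can be arranged for links and linkoids in any closed oriented surface, including Turaev's knotoids \cite{Turaev}, by discarding some regions or crossings, which are marked with stars. The resulting state sum is the \emph{potential} $\nabla_L(W,B)$. Their main theorem is that the \emph{mock Alexander polynomial} $\nabla_L(W)=\nabla_L(W,W^{-1})$ is an invariant of starred links and linkoids.

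They also conjectured that for every knotoid diagram $K$ in $S^2$,
\begin{equation}\label{eq:conj}
\nabla_{K_1}(W,B)=\nabla_{K_2}(-B,-W),
\end{equation}
where $K_1$ has its star in the region of the tail and $K_2$ has it in the region of the head \cite[Conjecture 1]{MAP}. Ellis-Monaghan, G\"ug\"umc\"u, Kauffman and Moltmaker \cite{EGKM} proved the specialization $B=W^{-1}$ by a skein argument and recorded \eqref{eq:conj} as open. Clock theorems for the states have since been found \cite{Clock,LM}, but to our knowledge \eqref{eq:conj} has not been proved. A related symmetry, for a four-variable invariant of alternating links, was conjectured and partly proved by Boninger \cite{Bon}. Finally, \cite{MAP} asks for the computational complexity of mock Alexander polynomials, which are defined there by permanents.

\subsection{Results}

Two states of a diagram differ by a $1$-cycle in the surface punctured at the stars and endpoints. Recording its homology class gives a refined state sum, for which we prove the following.

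\begin{enumerate}
\item The refined mock Alexander polynomial is an invariant of starred links and linkoids in every surface (Theorem \ref{thm:inv}). It specializes to $\nabla_L(W)$ and is strictly stronger. The diagrams need not be connected or tightly embedded.
\item Exchanging white and black holes inverts the homology classes and changes nothing else (Theorem \ref{thm:dual}). This holds for linkoids in $S^2$ with one long component, where the star passes from the tail to the head. It also holds for links in $S^2$ with any two starred regions and for links in the torus. The weights may depend on the crossing, subject to a linear condition in each Seifert region. Conjecture \eqref{eq:conj}, Boninger's conjecture and the Gilmer--Litherland theorem are special cases.
\item For every other genus and number of long components the symmetry fails, even when $B=W^{-1}$ (Proposition \ref{prop:sharp}).
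\item The potential is computable in polynomial time in each fixed genus. In unbounded genus the mock Alexander polynomial is $\#P$-hard, even for starred knots (Theorem \ref{thm:complex}).
\end{enumerate}

Several of our tools are known. Grading perfect matchings by homology, and controlling their signs, are standard in the theory of dimers \cite{Kas,CR,KOS}. Kauffman's states are treated as dimers in \cite{CDR}. The local computations in Theorem \ref{thm:inv} go back to \cite{FKT}; see also \cite{Zib} for tangles. The upper bound in (4) is a direct application of \cite{GaL,Tes}. The main new ingredient is a summation-by-parts identity for the potential matrix, Lemma \ref{lem:green}.

\subsection{Organization of the paper}

Section \ref{sec:states} fixes the terminology and defines the refined state sum. In Section \ref{sec:refined} we prove its invariance and express it by a determinant. Section \ref{sec:dual} contains the duality theorem, its consequences and its limits. Section \ref{sec:complex} treats complexity, and Section \ref{sec:disc} lists some remaining questions.

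\section{Starred diagrams and their states}\label{sec:states}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g$. A \emph{diagram} $L$ is a generic immersion in $\Sigma$ of a nonempty finite collection of oriented circles and intervals, with over and under information at the crossings. Each interval is a \emph{long component} and runs from its \emph{tail} to its \emph{head}. If there are $m$ long components, $L$ has \emph{type} $(g,m)$. A diagram with $m=1$ is a \emph{$1$-linkoid diagram}, and it is a \emph{knotoid diagram} if it has no circles.

The \emph{universe} $U$ of $L$ is its underlying graph, and the \emph{regions} are the components of $\Sigma\setminus U$. We call $L$ \emph{tight} if all regions are open disks. In $S^2$ this means that $U$ is connected. By Euler's formula, a tight diagram with $n$ crossings has $n+2-2g-m$ regions.

\begin{definition}
A \emph{starred diagram} is a diagram with finitely many stars, each placed at a crossing or at a point of a region. It is \emph{admissible} if it is tight and has exactly the following stars: $2-2g-m$ stars in distinct regions when $2g+m\le2$, and $2g+m-2$ starred crossings when $2g+m>2$.
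\end{definition}

The admissible diagrams are those studied in \cite{MAP}. Let $P$ be the set of stars and endpoints, and put
\[
\So=\Sigma\setminus P,\qquad H=H_1(\So;\mathbb Z).
\]
The group $H$ is free abelian, and we write it multiplicatively. A bar denotes the involution $h\mapsto h^{-1}$ of its group ring, and $\doteq$ denotes equality up to multiplication by an element of $H$. No sign or power of $W$ is hidden in $\doteq$.

A region is \emph{free} if it is an open disk without a star, \emph{starred} if it is an open disk with one star, and \emph{annular} if it is an open annulus without a star. All other regions are \emph{degenerate}. Only the first two kinds occur in admissible diagrams.

A crossing $c$ has four \emph{corners}. The corner $o$ lies between the outgoing edges, the corner $i$ lies between the incoming edges, and $\ell$ and $r$ are the left and right \emph{sides}. We write $R(k)$ for the region containing a corner $k$. Give $o$ a weight $a_c$, give $i$ a weight $b_c$, and give the sides weight $1$. The weight of $k$ is denoted $w(k)$.

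\begin{definition}
A \emph{state} $S$ is a choice of one corner at each unstarred crossing, such that every free region contains exactly one chosen corner and the other regions contain none. A chosen corner $o$ or $i$ is a \emph{hole}, white or black respectively.
\end{definition}

Pick a center in each free region. Draw each corner $k$ in that region, at an unstarred crossing, as an arc in the region from the crossing to the center. Join a base point by paths in $\So$ to the unstarred crossings and to the centers. The arc $k$ then closes up to a loop, whose class we call $\rho(k)\in H$. Put
\[
w(S)=\prod_{k\in S}w(k),\qquad \rho(S)=\prod_{k\in S}\rho(k).
\]
The ratio $\rho(S)/\rho(S')$ is the class of the cycle $S-S'$. A change of paths multiplies all the $\rho(S)$ by the same element.

\begin{definition}\label{def:Z}
If $L$ has a degenerate region, set $\hZ_L=0$. Otherwise set
\[
\hZ_L(a,b)=\prod_{X\text{ annular}}(1+\gamma_X)\ \sum_S w(S)\rho(S),
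\]
where $\gamma_X\in H$ is the class of a core circle of $X$. This is well defined up to $\doteq$. Its image under $H\to1$ is denoted $Z_L(a,b)$. The \emph{refined potential} $\hN_L(W,B)$ is obtained by taking
\begin{equation}\label{eq:weights}
(a_c,b_c)=\begin{cases}(W,-B)&\text{if $c$ is positive},\\ (B,-W)&\text{if $c$ is negative}.\end{cases}
\end{equation}
The \emph{refined mock Alexander polynomial} is $\hN_L(W)=\hN_L(W,W^{-1})$.
\end{definition}

For admissible $L$, the map $H\to1$ gives the polynomials $\nabla_L(W,B)$ and $\nabla_L(W)$ of \cite{MAP}. The map $h\mapsto D^{h\cdot L}$, where $h\cdot L$ is the intersection number, amounts to giving the two sides of each crossing the weights $D$ and $D^{-1}$. Up to a power of $D$, it gives the \emph{planar potential} from the appendix of \cite{MAP}.

We make one further convention. Let $K$ be a connected $1$-linkoid diagram in $S^2$. Let $R_1$ and $R_2$ be the regions of its tail and head, which may coincide, and let $K_j$ be $K$ with a star in $R_j$. For $K_1$ and $K_2$ we do not puncture at the star. Both sums then have coefficients in the group ring of
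\[
H=H_1(S^2\setminus\{\text{tail},\text{head}\})=\langle\lambda\rangle,
\]
and $\rho$ can be defined on all corners of $K$ at once.

\begin{example}\label{ex:K}
Let $K$ be the knotoid diagram that visits its two crossings in the order $1,2,1,2$. Its regions are $R_1$, $R_2$ and a bigon $Y$. The weights in the columns $R_1,Y,R_2$ are
\[
\begin{pmatrix}1+b_1&a_1&1\\ 1&b_2&1+a_2\end{pmatrix}.
\]
For a suitable choice of the generator $\lambda$,
\[
\hZ_{K_1}\doteq a_1a_2+\lambda(a_1+b_2),\qquad
\hZ_{K_2}\doteq b_1b_2+\lambda^{-1}(a_1+b_2).
\]
With both crossings positive, $\hN_{K_1}(W,B)\doteq W^2+\lambda(W-B)$.
\end{example}

\section{Refined mock Alexander polynomials}\label{sec:refined}

\subsection{Invariance}

\begin{theorem}\label{thm:inv}
If two starred diagrams $L$ and $L'$ are related by Reidemeister moves and isotopies in $\So$, then $\hN_L(W)\doteq\hN_{L'}(W)$.
\end{theorem}

An isotopy of $\Sigma$ that moves $P$ identifies the groups $H$ and the polynomials. So $\hN_L(W)$ is an invariant of star equivalence.

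\begin{proof}
Put $B=W^{-1}$. Take commuting variables $x_R$ with $x_R^2=0$, one for each free region, and set $x_R=0$ for the other regions. For an unstarred crossing $c$ let
\[
\phi_c=\sum_{k\text{ at }c}w(k)\rho(k)x_{R(k)}.
\]
The sum over states is the coefficient of $\prod_{R\text{ free}}x_R$ in $\prod_c\phi_c$.

Every oriented Reidemeister move is a composition, within its disk, of RI moves, RII moves and the positive braid move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ \cite{Polyak}. Consider one of these in a disk $\mathbb D\subset\So$. Let $y$ be the variable of the monogon, bigon or triangle inside $\mathbb D$. Place the base point in $\mathbb D$, and keep the paths to the center of this small region and to the crossings of the move inside $\mathbb D$.

Call the other components of $\mathbb D\setminus U$ \emph{sectors}. All corners in one sector have the same value of $\rho(k)x_{R(k)}$. We denote this value by a letter, and its square is zero. Different sectors may lie in the same region. It remains to compute the coefficient of $y$ in the product of the $\phi_c$ inside $\mathbb D$.

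\emph{RI.} The monogon contains a side corner, so the coefficient is $1$. The other regions keep their kinds and their cores.

\emph{RIII.} Orient the strands upward. Let $p,q$ be the leftmost and rightmost sectors. Let $u_1,u_2$ be the lower sectors and $v_1,v_2$ the upper sectors, from left to right. For $\sigma_1\sigma_2\sigma_1$ the product is
\[
(p+u_2-Bu_1+Wy)(y+q-Bu_2+Wv_2)(p+v_2-By+Wv_1).
\]
Since $WB=1$ and squares vanish, the coefficient of $y$ is
\begin{multline*}
(W-B)pq+W(pv_1+qv_2)+W^2(pv_2+qv_1)+W^3v_1v_2\\
-B(pu_1+qu_2)+B^2(pu_2+qu_1)-B^3u_1u_2-u_1v_1-u_2v_2 .
\end{multline*}
The product for $\sigma_2\sigma_1\sigma_2$ is obtained by the exchange $p\leftrightarrow q$, $u_1\leftrightarrow u_2$, $v_1\leftrightarrow v_2$, which fixes this expression. Again the other regions keep their kinds and cores.

\emph{RII.} Let $L'$ have the two extra crossings. The move cuts a region $X$ of $L$ along an arc, producing regions $X_1,X_2$ that may coincide. Let $\xi_1,\xi_2$ be the sectors on the two sides of the cut, and $p,q$ the other two sectors. For parallel strands the product is
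\[
(p+q+Wy-B\xi_1)(p+q-Wy+B\xi_2),
\]
or the same with $W$ and $B$ exchanged. For antiparallel strands, after naming the sectors suitably, it is
\[
(y+\xi_1+Wp-Bq)(y+\xi_2-Wp+Bq).
\]
In every case the coefficient of $y$ is $\xi_1+\xi_2$. There are four possibilities for $X$.

\begin{enumerate}[i.]
\item $X$ is free. Then $X_1$ and $X_2$ are distinct and free. Put the three centers and their paths in $\mathbb D$, so that $\xi_j=x_{X_j}$. Let $\Phi$ be the product of the $\phi_c$ of $L'$ outside $\mathbb D$. The product for $L$ is obtained from $\Phi$ by setting $\xi_1=\xi_2=x_X$. The coefficient of $x_X$ in it equals the coefficient of $\xi_1\xi_2$ in $(\xi_1+\xi_2)\Phi$, as required.

\item $X$ is starred, or $X$ is annular and the arc separates it. Then one piece, say $X_1$, is free. The other has the same kind as $X$, and the same core if it is annular. Hence $\xi_2=0$. The factor $\xi_1$ uses up $X_1$, and what remains is the state sum of $L$.

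\item $X$ is annular and the arc does not separate it. Then $X_1=X_2$ is free, and $\xi_1+\xi_2\doteq(1+\gamma_X)x_{X_1}$. This gives the factor in Definition \ref{def:Z}.

\item $X$ is degenerate, so $\hN_L=0$. Suppose that $X_1$, say, is free. Then $X_1\ne X_2$, since otherwise $X$ would be annular. So $X_2$ is homeomorphic to $X$, has the same stars, and is degenerate. If neither piece is free, then $\xi_1+\xi_2=0$. In both cases $\hN_{L'}=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
Let $K$ be the positive knotoid diagram of Example \ref{ex:K}, and put $z=W-W^{-1}$. Let $L$ be the split union of two copies of $K$, with both tails in the region between them. Let $L'$ be the product knotoid $K\cdot K$ together with a trivial arc in the region of its tail. In both cases $H$ has a basis consisting of loops $\lambda_1,\lambda_2$ around the heads and the core $\gamma$ of the annular region. The crossings of the two copies of $K$ are marked independently, so
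\[
\hN_L\doteq(1+\gamma)(W^2+\lambda_1z)(W^2+\lambda_2z),\qquad
\hN_{L'}\doteq(1+\gamma)(W^2+\lambda_1z)^2 .
\]
These involve eight and six elements of $H$ respectively, so $L$ and $L'$ are inequivalent. Yet both have mock Alexander polynomial $2(W^2+z)^2$, and both specialize to $2(W^2+Dz)^2$ under $h\mapsto D^{h\cdot L}$.
\end{example}

\subsection{A determinant formulation}

Let $L$ be admissible with at least one crossing. Give every region a center, using the star if there is one, and draw all the corners as disjoint arcs. This produces a bipartite graph $\Gamma\subset\Sigma$, the \emph{corner graph}. States are the perfect matchings of $\Gamma$ with its starred vertices removed.

The graph $\Gamma$ has one face for each edge of $U$. An edge with a crossing at both ends gives a quadrilateral. Its boundary consists of one corner $o$, one corner $i$ and two side corners. An edge leading to an endpoint gives a bigon containing that endpoint.

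Order the unstarred crossings and the free regions, so that each state has a sign $\sgn(S)$ as a bijection. Let $\beta(S)$ be its number of black holes.

\begin{lemma}\label{lem:sign}
The sign $\sgn(S)(-1)^{\beta(S)}$ depends only on $\rho(S)$. The same is true with white holes in place of black holes.
\end{lemma}

\begin{proof}
Suppose that $\rho(S)=\rho(S')$. The symmetric difference $C$ of $S$ and $S'$ is a disjoint union of $\nu$ circles, with $2j$ edges in all, and
\[
\sgn(S)\sgn(S')=(-1)^{j+\nu}.
\]
Since $C$ is null-homologous, it bounds a compact subsurface $N\subset\So$, which is a union of faces of $\Gamma$. This subsurface contains no endpoint, so its faces are quadrilaterals. It also contains no starred vertex. For $K_1$ and $K_2$, where the star is not a puncture, the reason is that the starred vertex lies on a bigon and does not lie on $C$.

Let $N$ have $F$ faces, $E$ interior edges and $V$ interior vertices. The interior vertices are matched with one another by $S\cap S'$, so $V$ is even. Also $4F=2E+2j$, so $E\equiv j\pmod 2$. As $N$ is orientable,
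\[
\nu\equiv\chi(N)=V-E+F\equiv j+F\pmod2 .
\]
Each quadrilateral has exactly one corner $i$ on its boundary, and interior edges are counted twice. Hence $\beta(S)+\beta(S')\equiv F\equiv j+\nu\pmod 2$, which proves the claim. Each quadrilateral also has exactly one corner $o$, so the same argument applies to white holes.
\end{proof}

Expanding the determinant gives the following.

\begin{proposition}\label{prop:det}
Let $M$ have a row for each unstarred crossing $c$ and a column for each free region $R$. Let its entry be the sum of $\pm w(k)\rho(k)$ over the corners $k$ at $c$ that lie in $R$, with the minus sign exactly at the corners $i$. If $\hZ_L=\sum_{h\in H}Z_h\,h$, then
\[
\det M=\sum_{h\in H}\epsilon_hZ_h\,h,
\]
with signs $\epsilon_h=\pm1$ that do not depend on the weights. The same holds if the minus signs are placed at the corners $o$ instead.\qed
\end{proposition}

\section{Duality}\label{sec:dual}

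\subsection{The duality theorem}

Smoothing a crossing in the oriented way joins the regions $R(o)$ and $R(i)$. The classes of regions that become joined when all crossings are smoothed are the \emph{Seifert regions}. We say that a crossing lies in the Seifert region containing its corners $o$ and $i$.

\begin{definition}
The weights $(a,b)$ are \emph{balanced} if $a_c-b_c=a_{c'}-b_{c'}$ whenever $c$ and $c'$ lie in the same Seifert region.
\end{definition}

The weights \eqref{eq:weights} are balanced, because $a_c-b_c=W+B$ at every crossing.

\begin{theorem}\label{thm:dual}
Let $L_1$ and $L_2$ be as in one of the following cases.
\begin{enumerate}[i.]
\item $L_1=K_1$ and $L_2=K_2$ for a connected $1$-linkoid diagram $K$ in $S^2$.
\item $L_1=L_2$ is a connected link diagram in $S^2$ with stars in any two distinct regions.
\item $L_1=L_2$ is a tight link diagram in the torus.
\end{enumerate}
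Then there is $h_0\in H$ such that, for all balanced weights,
\[
\hZ_{L_1}(a,b)=h_0\,\overline{\hZ_{L_2}(b,a)} .
\]
In particular, $Z_{L_1}(a,b)=Z_{L_2}(b,a)$.
\end{theorem}

The theorem is trivial when there are no crossings, so we assume there is at least one. It suffices to treat universal balanced weights. Take a variable $\tau_\omega$ for each Seifert region $\omega$ and a variable $s_c$ for each crossing. Write $\tau_c$ and $\tau_R$ for the variable of the Seifert region containing $c$ or $R$, and put
\[
a_c=s_c+\tfrac12\tau_c,\qquad b_c=s_c-\tfrac12\tau_c .
\]
Let $\mathbb F$ be the field of fractions of $\mathbb Q[\tau][H]$. The bar fixes all the variables $\tau_\omega$ and $s_c$.

We define matrices $A$ and $J$ over $\mathbb F$ with one row for each crossing. Their columns are indexed by all regions in case i, and by the free regions in cases ii and iii. For a column vector $x$ and a corner $k$ put $x_k=\rho(k)x_{R(k)}$, with $x_k=0$ if $R(k)$ has no column. Then
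\[
(Ax)_c=x_\ell+x_r+\tfrac12\tau_c(x_o+x_i),\qquad (Jx)_c=x_o-x_i .
\]
In case i, let $e_1$ and $e_2$ be the basis vectors of $R_1$ and $R_2$.

\begin{lemma}\label{lem:green}
In cases ii and iii we have $A^{T}\bar J+J^{T}\bar A=0$. In case i, there is a nonzero $\theta\in\mathbb F$ such that
\[
A^{T}\bar J+J^{T}\bar A=\theta\,(e_2e_2^{T}-e_1e_1^{T}).
\]
\end{lemma}

\begin{proof}
For a second vector $y$ put $y_k=\rho(k)^{-1}y_{R(k)}$, again with $y_k=0$ if $R(k)$ has no column. Expanding gives $x^{T}(A^{T}\bar J+J^{T}\bar A)y=Q+Q'$, where
\begin{align*}
Q&=\sum_c\big[(x_\ell+x_r)(y_o-y_i)+(x_o-x_i)(y_\ell+y_r)\big],\\
Q'&=\sum_c\tau_c\,(x_oy_o-x_iy_i).
\end{align*}

We sum $Q$ over the edges of $U$. To a half-edge at a crossing, lying between corners $k$ and $k'$, assign the value $x_ky_{k'}+x_{k'}y_k$. The term of $Q$ at $c$ is the sum of the values of the two outgoing half-edges minus the sum of those of the two incoming half-edges.

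Consider an edge with a crossing at both ends. If a region beside it has no column, both of its halves have value $0$. Otherwise its quadrilateral lies in $\So$. Then the ratio $\rho(k)/\rho(k')$ of the left corner to the right corner is the same at both ends, so the two values are equal and cancel. Hence $Q=0$ in cases ii and iii.

In case i the tail edge and the head edge remain. At the tail edge, $k$ and $k'$ both lie in $R_1$ and bound the bigon around the tail, so $\rho(k)/\rho(k')=\lambda^{\pm1}$. The same holds at the head edge, with $R_2$. Therefore
\[
Q=(\lambda+\lambda^{-1})(x_{R_2}y_{R_2}-x_{R_1}y_{R_1}).
\]

We sum $Q'$ over the regions. Since $x_ky_k=x_{R(k)}y_{R(k)}$, we have $Q'=\sum_R\tau_R\,\delta(R)\,x_Ry_R$, where $\delta(R)$ is the number of corners $o$ in $R$ minus the number of corners $i$. Along the boundary walk of $R$, the orientation of the edges has a source at each corner $o$ and each tail. It has a sink at each corner $i$ and each head, and it does not turn at side corners. Sources and sinks alternate, so $\delta(R)$ is the number of heads in $R$ minus the number of tails. Hence $Q'=0$ in cases ii and iii.

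In case i, note that $\delta$ sums to zero over each Seifert region, since the corners $o$ and $i$ of a crossing lie in the same one. So $R_1$ and $R_2$ lie in the same Seifert region, and
\[
Q'=\tau_{R_1}(x_{R_2}y_{R_2}-x_{R_1}y_{R_1}).
\]
The lemma follows with $\theta=\lambda+\lambda^{-1}+\tau_{R_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Put $M(s)=A+\diag(s_c)J$. In case i, let $F_j(s)$ be the determinant of $M(s)$ with the column $R_j$ deleted. In the other cases let $F_1(s)=F_2(s)=\det M(s)$.

Apart from the factors $\rho(k)$, the matrix $M(s)$ has $a_c$ at $o$ and $-b_c$ at $i$, while $M(-s)$ has $-b_c$ at $o$ and $a_c$ at $i$. Write $\hZ_{L_j}=\sum_hZ_{j,h}\,h$. The two forms of Proposition \ref{prop:det} give
\begin{equation}\label{eq:F}
F_1(s)=\sum_h\pm Z_{1,h}(a,b)\,h,\qquad F_2(-s)=\sum_h\pm Z_{2,h}(b,a)\,h .
\end{equation}

\emph{Step 1: the two determinants are proportional.} Let $t=(t_c)$ be a second set of variables, fixed by the bar, and let $\Delta=\diag\big((s_c-t_c)^{-1}\big)$. Multiplying out, we find
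\[
M(s)^{T}\Delta\,\bar M(-t)-M(t)^{T}\Delta\,\bar M(-s)=A^{T}\bar J+J^{T}\bar A .
\]
In case i, Lemma \ref{lem:green} turns this into an equation between products of square matrices:
\[
\begin{pmatrix}M(s)\\ e_1^{T}\end{pmatrix}^{\!T}
\begin{pmatrix}\Delta&0\\0&\theta\end{pmatrix}
\begin{pmatrix}\bar M(-t)\\ e_1^{T}\end{pmatrix}
=
\begin{pmatrix}M(t)\\ e_2^{T}\end{pmatrix}^{\!T}
\begin{pmatrix}\Delta&0\\0&\theta\end{pmatrix}
\begin{pmatrix}\bar M(-s)\\ e_2^{T}\end{pmatrix}.
\]
In cases ii and iii the same equation holds without the $e_j$ and $\theta$. Taking determinants, we get in all cases
\[
F_1(s)\,\bar F_1(-t)=F_2(t)\,\bar F_2(-s).
\]
If one of $F_1,F_2$ is zero then so is the other, and the theorem follows from \eqref{eq:F}. Otherwise put
\[
u=\frac{F_1(s)}{\bar F_2(-s)}=\frac{F_2(t)}{\bar F_1(-t)} .
\]
This ratio depends on neither $s$ nor $t$, so $u\in\mathbb F$. Applying the bar to the second expression and setting $t=-s$ shows that $u\bar u=1$.

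\emph{Step 2: the ratio is a monomial.} For a set $X$ of crossings let
\[
f_{j,X}=\sum_S\sgn(S)(-1)^{\beta(S)}\rho(S)\in\mathbb Z[H],
\]
summed over the states of $L_j$ whose holes are exactly at the crossings in $X$. By Lemma \ref{lem:sign} there is no cancellation in this sum. Hence the degree of $F_j$ in $s$ is the largest number $d_j$ of holes in a state of $L_j$. For $|X|=d_j$, the coefficient of $\prod_{c\in X}s_c$ in $F_j$ is $f_{j,X}$. Since $F_1(s)=u\bar F_2(-s)$, we have $d_1=d_2$, and there is a set $X$ of this size with
\begin{equation}\label{eq:top}
f_{1,X}=\pm u\,\overline{f_{2,X}}\ne0 .
\end{equation}

Form a graph whose vertices are the regions and whose edges are the crossings. The edge $c$ joins $R(o)$ to $R(i)$ if $c\in X$, and it joins $R(\ell)$ to $R(r)$ otherwise. Direct each edge toward its marked corner. The states counted by $f_{j,X}$ are then the orientations in which each free region has one incoming edge and each starred region has none. Here a loop has two orientations.

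Such an orientation exists, so a component with $v$ vertices and $\sigma$ stars has $v-\sigma$ edges. A component is therefore a tree with one star, or it has no star and exactly one cycle. It has one allowed orientation in the first case and two in the second. Now $f_{j,X}$ is the determinant of the matrix with rows $x_o-x_i$ for $c\in X$ and $x_\ell+x_r$ for $c\notin X$, restricted to the free regions of $L_j$. This matrix splits into blocks according to the components. Thus
\[
f_{j,X}\doteq\pm\prod_\nu(1\pm\gamma_\nu)
\]
for some $\gamma_\nu\in H$, and so $\overline{f_{j,X}}\doteq\pm f_{j,X}$.

By \eqref{eq:top}, $u$ lies in the fraction field of $\mathbb Z[H]$ and $\bar u\doteq\pm u$. Since $u\bar u=1$, it follows that $u^2$ is a unit of $\mathbb Z[H]$. This ring is a unique factorization domain, so $u$ is itself a unit. That is, $u=\pm h_0$ with $h_0\in H$.

\emph{Step 3: the signs.} Comparing coefficients of $h$ in $F_1(s)=\pm h_0\bar F_2(-s)$ and using \eqref{eq:F}, we obtain
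\[
Z_{1,h}(a,b)=\pm Z_{2,h_0h^{-1}}(b,a)\qquad\text{for every }h\in H .
\]
At $s_c=1$ and $\tau_\omega=0$ all weights equal $1$, and both polynomials count states. So a minus sign can occur only when there are no such states, and then both polynomials are zero.
\end{proof}

\subsection{Consequences}

Exchanging $a$ and $b$ in \eqref{eq:weights} is the substitution $(W,B)\mapsto(-B,-W)$. So Theorem \ref{thm:dual} gives \eqref{eq:conj} and more.

\begin{corollary}\label{cor:conj}
For every connected $1$-linkoid diagram $K$ in $S^2$, and in particular for every knotoid diagram,
\[
\nabla_{K_1}(W,B)=\nabla_{K_2}(-B,-W).
\]
For every admissible link diagram $L$ in the sphere or the torus,
\[
\nabla_L(W,B)=\nabla_L(-B,-W).
\]
Hence $\nabla_L(W,B)$ is a polynomial in $W-B$ and $WB$, and $\nabla_L(W)$ is a polynomial in $W-W^{-1}$.\qed
\end{corollary}

\begin{remark}
The trident and handle polynomials of \cite{MAP} are sums of three and four mock Alexander polynomials of starred links in $S^2$, because a permanent is additive in each column. So they too are polynomials in $W-W^{-1}$.

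In the arXiv version of \cite{MAP}, a knot in the torus is distinguished from all virtual closures of knotoids on the grounds that its polynomial is not symmetric under $W\mapsto-W^{-1}$. By Corollary \ref{cor:conj} this test can never succeed, and the polynomial printed there must contain an error.
\end{remark}

A diagram is \emph{homogeneous} if any two crossings in the same Seifert region have the same sign. The next statement follows directly from Theorem \ref{thm:dual}.

\begin{corollary}\label{cor:holes}
Let $L_1,L_2$ be as in Theorem \ref{thm:dual}.
\begin{enumerate}[i.]
\item Fix integers $p_\omega,q_\omega$ for each Seifert region $\omega$. The number of states of $L_1$ with $p_\omega$ white and $q_\omega$ black holes in each $\omega$ equals the number of states of $L_2$ with $q_\omega$ white and $p_\omega$ black holes in each $\omega$.
\item Suppose that the diagram is homogeneous. Use independent weights $(a_+,b_+)$ at positive crossings and $(a_-,b_-)$ at negative crossings. Then
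\[
Z_{L_1}(a_+,b_+,a_-,b_-)=Z_{L_2}(b_+,a_+,b_-,a_-).
\]
\end{enumerate}
\end{corollary}

For a link in $S^2$ with adjacent stars, summing part i over the distributions of holes among the Seifert regions gives the theorem of Gilmer and Litherland.

Boninger's invariant $P_L(x,y,z,w)$ of a non-split alternating link is a sum over the spanning trees of a Tait graph \cite{Bon}. Its exponents count tree edges at positive crossings and dual tree edges at negative crossings, sorted by their direction relative to the roots. Under Kauffman's correspondence between trees and states these edges are the holes, and the direction separates white from black. Thus $P_L$ is the sum $Z_L$ for adjacent stars, with hole weights $x^{-1},y^{-1}$ at positive crossings and $z,w$ at negative ones.

A connected alternating diagram is homogeneous. Indeed, each Seifert region has one checkerboard color, and the color of the corners $o$ and $i$ determines the sign of the crossing. So part ii proves the symmetry conjectured in \cite{Bon}.

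\begin{corollary}
For every non-split alternating link $L$, we have $P_L(x,y,z,w)=P_L(y,x,w,z)$.\qed
\end{corollary}

\subsection{The range of the duality}

The condition on the weights cannot be dropped. In Example \ref{ex:K} both crossings lie in one Seifert region, and
\[
Z_{K_1}(a,b)-Z_{K_2}(b,a)=(a_1-b_1)-(a_2-b_2).
\]

The three cases of Theorem \ref{thm:dual} are the types with $g+m\le1$. In all other types an admissible diagram has no starred region. The analogue of Corollary \ref{cor:conj} would then be $\nabla_L(W,B)=\nabla_L(-B,-W)$, which says that reversing the orientation does not change the potential.

\begin{proposition}\label{prop:sharp}
For every $(g,m)$ with $g+m\ge2$ there is an admissible diagram $L$ of type $(g,m)$ with $\nabla_L(W)\ne\nabla_L(-W^{-1})$.
\end{proposition}

\begin{proof}
We take all crossings positive. For type $(0,2)$, add to the diagram of Example \ref{ex:K} a short arc that crosses the tail edge once. All four corners of the new crossing lie in $R_1$, so
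\[
\nabla_L(W)=(2+W-W^{-1})(W^2+W-W^{-1}).
\]

In the remaining types $2g+m\ge3$. We start from a tight diagram with one region. For $g\ge1$, take the standard chain of $2g$ simple closed curves and add $m$ short arcs, each crossing it once. For $g=0$, take one arc crossed by $m-1$ short arcs. This diagram has $2g+m-1\ge2$ crossings.

Replace one crossing $\sigma_1$ by the twist $\sigma_1^2$. The type is unchanged, and a bigon $Y$ appears. Let $c$ be the new crossing whose corner $o$ lies in $Y$. Star all crossings except $c$ and one crossing $c'$ outside the twist. The result is admissible. In a state, $c$ must mark $Y$, and $c'$ may mark any of its corners. Hence
\[
\nabla_L(W)=W(2+W-W^{-1}).
\]
Neither polynomial is fixed by $W\mapsto-W^{-1}$.
\end{proof}

\section{Complexity}\label{sec:complex}

We encode an admissible diagram by its oriented universe, the cyclic order of the edges at each crossing, the signs of the crossings, and the stars.

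\begin{theorem}\label{thm:complex}
\leavevmode
\begin{enumerate}[i.]
\item The potential of an admissible diagram with $n$ crossings in genus $g$ can be computed in time $4^g n^{O(1)}$.
\item For each fixed rational number $W\ne0$, evaluating $\nabla_L(W)$ is $\#P$-hard, even when $L$ is an admissible starred knot diagram.
\end{enumerate}
\end{theorem}

For part ii we need a way to merge regions. View a tight link diagram as a ribbon neighborhood of its universe, so that its regions correspond to the boundary circles. During the construction we allow this ribbon surface to be disconnected.

\begin{lemma}\label{lem:merge}
Any two distinct regions $X,X'$ can be merged into one by adding three crossings. This affects neither the other regions nor the number of link components.
\end{lemma}

\begin{proof}
Add a curl protruding into $X$ and a curl protruding into $X'$, and let $Y,Y'$ be their monogons. The band of the first loop has the boundary circles $X,Y$ on its two sides, and the band of the second has $X',Y'$. Plumb these bands together, so that the loops cross once. Each of the four circles is cut open into an arc. The four corners of the new crossing join these arcs cyclically into one circle.
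\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
i. The potential is the weighted sum of the perfect matchings of a subgraph of $\Gamma$, which is embedded in $\Sigma$. For a graph embedded in an orientable surface of genus $g$, such a sum is a linear combination of $4^g$ Pfaffians, and each matrix and its coefficient can be found in polynomial time \cite{GaL,Tes}. The potential has degree at most $n$ in each variable. So it can be interpolated from its values at $(n+1)^2$ integer points.

ii. Counting the perfect matchings of a $3$-regular bipartite graph is $\#P$-complete \cite{DL}. Let $G$ be such a graph, with vertex classes $V'$ and $V$ of size $N$, and let $\operatorname{pm}(G)$ be its number of perfect matchings. We use $2N+1$ labels: the elements of $V$, a label $y_u$ for each $u\in V'$, and a label $0$.

Take $2N+1$ copies of the standard positive Hopf diagram, and star one crossing in each. In each copy, the four corners of the other crossing lie in the four regions. Name these unstarred crossings $c_u$, $c'_u$ (for $u\in V'$) and $c_0$. Label their regions as follows, where $v_1,v_2,v_3$ are the neighbors of $u$:
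\[
\begin{array}{c|cccc}
 & o&i&\ell&r\\ \hline
c_u& y_u&0&v_1&v_2\\
c'_u& y_u&0&v_3&0\\
c_0&0&0&0&0
\end{array}
\]
Use Lemma \ref{lem:merge} to merge all regions with equal labels, and star every new crossing. The diagram becomes connected, since each copy has a region labeled $0$.

Next we turn the link into a knot. The two components of each Hopf copy meet at a starred crossing, so the components are connected to one another through starred crossings. While there is more than one component, choose a starred crossing between two of them and replace it by a twist $\sigma_1^2$ with both crossings starred. This fuses the two components and keeps the connectivity just described. It also creates a bigon, which we merge into the region $0$, again starring the new crossings.

The result is a tight knot diagram $L$ with $O(N)$ crossings, constructed in polynomial time. It has $2N+1$ regions and $2N+1$ unstarred crossings, so it is admissible.

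In any state, $c_0$ marks the region $0$, and its four corners contribute $2+W-W^{-1}$. The region $y_u$ is marked by exactly one of $c_u,c'_u$, with weight $W$. The other crossing marks a neighbor of $u$ with weight $1$, and each neighbor arises in exactly one way. Therefore
\[
\nabla_L(W)=(2+W-W^{-1})\,W^N\operatorname{pm}(G).
\]
The factor $2+W-W^{-1}$ has no rational zero, so this value determines $\operatorname{pm}(G)$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:dual} is algebraic. Corollary \ref{cor:holes} says that certain sets of states have the same size, but we have no explicit bijection between them. It would be interesting to construct one from the clock lattices of \cite{Clock,LM}.

We have used the same variables for all components of a diagram. It is natural to ask for a version of the duality with one variable for each component, which would extend the symmetry of the multivariable Alexander polynomial.

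Finally, the homology class of a state plays the role that a relative $\mathrm{Spin}^c$ structure plays for a generator in Heegaard Floer theory. This suggests that $\hN_L(W)$ is the polynomial to categorify in the program proposed in \cite{MAP}.

\end{document}
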